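\documentclass[twocolumn,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\em Proof.\/} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{The Most Detectable Topology of a\\
Nearly Flat Hyperbolic Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fraction of observers who can detect the topology of a hyperbolic
universe by pattern repetition is maximized over all orientable spatial
sections of finite volume. For a sufficiently small survey depth $\chi$,
in units of the curvature radius, the maximum is
$3.4131\ldots\times\sinh^2\chi\,[1+O(\chi^2)]$. It is attained only by
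the closed manifold given by $(p,1)$ surgery on the figure-eight knot,
with $p$ within one unit of $5.828\ldots/\sinh\chi$. The explicit bound
$5.7\sinh^2\chi$ is also proved for every $\chi\le0.05$.
\end{abstract}

\maketitle

\section{Overview and Introduction}

Among the contributions reviewed in Rebou\c{c}as' summary of the XXII
Brazilian National Meeting on Particles and Fields~\cite{Summary} is a
result of Gomero, Rebou\c{c}as and Tavakol: when the total density
$\Omega_0$ is close enough to one, no observer in a small hyperbolic
universe sees repeated patterns~\cite{grtA,grtB}. Their argument needs a
lower bound on the lengths of closed geodesics. It therefore applies to
finite lists of manifolds, such as those whose volume falls short of the
smallest orientable cusped volume by a fixed amount. As they point out,
for every $\Omega_0<1$ there are other manifolds in which {\em some\/}
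observers do see repetitions. My purpose is to find how numerous these
observers can be, when no restriction is placed on the size of the
manifold.

Throughout, $M=H^3/\Gamma$ is a complete orientable hyperbolic
$3$-manifold of finite volume, closed or cusped, and the unit of length
is the curvature radius. A survey of depth $\chi$ made from $x\in M$ can
contain multiple images or matched circles~\cite{CSS} only if
$r_{inj}(x)<\chi$, where $r_{inj}(x)$ is half the length of the shortest
noncontractible loop through $x$. The detection probability is thus
\begin{equation}
P_M(\chi)=\frac{\vol\{x\in M:\ r_{inj}(x)<\chi\}}{\vol M}\,.
\end{equation}

The earlier work closest to this question falls into three groups:
\begin{enumerate}
\item[i.] Weeks~\cite{Weeks} introduced $P_M$ and computed it
numerically for ten closed and two cusped manifolds. In the cusped
examples he found it roughly proportional to $1-\Omega_0$. Mota
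{\em et al.\/}~\cite{Mota} described what the favoured observers see.
\item[ii.] Meyerhoff~\cite{Meyerhoff} constructed disjoint tubes about
short geodesics. Gelander, Levit and Margulis~\cite{GLM} bounded, for
general semisimple groups, the probability that a randomly conjugated
lattice meets a small neighbourhood of the identity. Neither work
seeks an optimal constant for $P_M$.
\item[iii.] Adams~\cite{Adams1,Adams2} showed that the figure-eight knot
complement has the cusp of smallest waist, and found the next two.
Callahan~\cite{Callahan} characterized its group by equality in
J{\o}rgensen's inequality.
\end{enumerate}
As far as I know, neither the largest value of $P_M$ nor the manifolds
which realize it have been determined before.

Let $N$ be the figure-eight knot complement, and $N(p,q)$ its Dehn
filling which kills $p$ meridians plus $q$ longitudes. The volume of $N$
is $2V_T$, where $V_T=1.0149416\ldots$ is that of the regular ideal
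tetrahedron. I write $S=\sinh\chi$ and
\begin{align}
c_0&=\frac{2\sqrt3}{V_T}=3.4131\ldots,\\
\kappa&=\frac{\pi}{4}\Big(\frac1{V_T}-\frac1{\sqrt3}\Big)
=0.3203\ldots,\\
p_*&=\frac1S\Big(\frac{2\sqrt3\,\pi}{\kappa}\Big)^{1/2}
=\frac{5.828\ldots}{S}\,.
\end{align}

\begin{theorem}\label{sharp}
There is $\chi_0>0$ such that the following statements hold for
$0<\chi<\chi_0$.
\begin{enumerate}
\item[i.] The maximum of $P_M(\chi)$ over all $M$ exists, and
\begin{equation}\label{max}
\max_M P_M(\chi)=c_0S^2\,\big[\,1+\kappa^2S^2+O(S^4)\,\big].
\end{equation}
\item[ii.] Every maximizer is isometric to a closed manifold $N(p,1)$
with $|p-p_*|<1$.
\item[iii.] $P_N(\chi)=c_0S^2$. If $M$ is neither $N$ nor a Dehn filling
of $N$, then $P_M(\chi)\le\frac{13}{4}S^2$.
\end{enumerate}
\end{theorem}

The proof gives no value for $\chi_0$. The second result has a slightly
larger constant, but it is explicit.

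\begin{theorem}\label{explicit}
For every $M$ and $0<\chi\le0.05$,
\begin{equation}\label{expl}
P_M(\chi)\le\frac{8S^2}{1+\sqrt{1-332\,S^2}}<5.7\,S^2 .
\end{equation}
\end{theorem}

Section~\ref{tubes} sets up a comparison of volumes, and
Section~\ref{secexpl} derives Theorem~\ref{explicit} from it.
Section~\ref{gap} reduces Theorem~\ref{sharp} to the fillings of $N$,
which are compared with each other in Section~\ref{fill}. The
cosmological consequences are in Section~\ref{cosmo}.

\section{Tubes and Cusps}\label{tubes}

I regard $\Gamma$ as a torsion-free discrete subgroup of
$PSL(2,{\mathbb C})$ and use the following standard
facts~\cite{Thurston,BP}. Each nontrivial element lies in exactly one
maximal abelian subgroup $C$, and $C$ is its own normalizer. Either $C$
is cyclic and corresponds to a closed geodesic of length $\ell_C$, or it
is a rank two parabolic group and corresponds to a cusp, in which case I
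set $\ell_C=0$. I call $C$ {\em short\/} if $\ell_C<2\chi$.

For $g,h\in\Gamma$ put
\[
b(g)=|\tr^2g-4|,\qquad\gamma(g,h)=\tr(ghg^{-1}h^{-1})-2 .
\]
If $g$ and $h$ do not commute they have no common fixed point at
infinity, and J{\o}rgensen's inequality~\cite{Jorgensen} states that
\begin{equation}\label{jor}
b(g)+|\gamma(g,h)|\ge1 .
\end{equation}

Let $d=d(x,gx)$. If $g$ has complex length $w$, and $x$ is at distance
$r$ from its axis, then $b(g)=4|\sinh(w/2)|^2$ and
\begin{equation}\label{disp}
4\sinh^2\frac d2=4\sinh^2\frac{\re w}{2}+b(g)\sinh^2r .
\end{equation}
If $g$ is the translation $z\mapsto z+a$ of the upper half-space, and
$x$ is at height $\eta$, then $4\sinh^2(d/2)=|a|^2/\eta^2$. In these two
cases I define, respectively,
\begin{equation}
Q_g(x)=b(g)\big(\sinh^2r+\tfrac12\big),\qquad Q_g(x)=|a|^2/\eta^2 .
\end{equation}
The next inequality is a form of one due to Gehring and
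Martin~\cite{GM91}.

\begin{lemma}\label{cs}
$|\gamma(g,h)|\le Q_g(x)\,Q_h(x)$ for every $x\in H^3$.
\end{lemma}

\pf Conjugate so that $x$ is the point fixed by $SU(2)$. Then
$\|g\|^2=2\cosh d$ in the Frobenius norm. The traceless part $X$ of $g$
has $\|X\|^2=2\cosh d-|\tr g|^2/2$, which equals $Q_g(x)$ by the
formulas above. Write $X=\xi\cdot\sigma$, with $\sigma$ the Pauli
matrices and $\xi\in{\mathbb C}^3$, so that $Q_g(x)=2|\xi|^2$. Let
$\zeta$ be the corresponding vector for $h$. Then
\[
\gamma(g,h)=-\det(gh-hg)=-4\,(\xi\times\zeta)\cdot(\xi\times\zeta),
\]
and the modulus of this is at most $4|\xi|^2|\zeta|^2$. \epf

I call a nontrivial $g\in C$ {\em minimal\/} if it minimizes $b(g)$ in
the cyclic case, or $|a|$ in the parabolic case. All minimal elements of
$C$ give the same number $b_C=b(g)$ and the same function $Q_C=Q_g$. For
a cusp $b_C=0$. For a geodesic one has Zagier's
lemma~\cite{Meyerhoff}, whose proof I recall.

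\begin{lemma}\label{zag}
If $\ell_C\le0.1$, then $b_C\le f(\ell_C)$, where
\[
f(\ell)=2\cosh\sqrt{4\pi\ell/\sqrt3}-2 .
\]
\end{lemma}

\pf The complex lengths of the elements of $C$, with all their
determinations modulo $2\pi i$, form a planar lattice whose cell has
area $2\pi\ell_C$. By Hermite's bound it contains $w\ne0$ with
$|w|^2\le4\pi\ell_C/\sqrt3$. As $|w|<2\pi$, the corresponding element is
nontrivial. Finally $|\sinh(w/2)|\le\sinh(|w|/2)$. \epf

Consider now the two regions
\begin{align*}
T_C&=\{x:\ d(x,gx)<2\chi\ \mbox{for some }g\in C,\ g\ne1\},\\
U_C&=\{x:\ Q_C(x)<K_C\},
\end{align*}
where the numbers $K_C>b_C/2$ will be chosen later and depend only on
the conjugacy class of $C$. They are coaxial tubes, or concentric
horoballs. The observers with $r_{inj}<\chi$ form the image in $M$ of
the union of the $T_C$ with $C$ short.

A tube of radius $r$ about a closed geodesic of length $\ell$ has volume
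$\pi\ell\sinh^2r$. Hence, for a short cyclic $C$,
\begin{equation}\label{volT}
\vol(T_C/C)=\pi\ell_C\,\max_w\,
\frac{S^2-\sinh^2(\re w/2)}{|\sinh(w/2)|^2}\,,
\end{equation}
where $w$ runs over the complex lengths of the nontrivial elements of
$C$. For a cusp whose translation lattice has cell area $\cal A$ and
shortest vector $a$,
\begin{equation}\label{volcusp}
\vol(T_C/C)=2{\cal A}\,S^2/|a|^2 .
\end{equation}

\begin{lemma}\label{compare}
If the regions $U_C$ with $C$ short are pairwise disjoint, then
\begin{equation}\label{ratio}
P_M(\chi)\le\sup_{C\ \rm short}\
\frac{4\,[S^2-\sinh^2(\ell_C/2)]}{K_C-b_C/2}\,.
\end{equation}
\end{lemma}

\pf In the cyclic case $\vol(U_C/C)=\pi\ell_C(K_C/b_C-1/2)$, while
(\ref{volT}) is at most $4\pi\ell_C[S^2-\sinh^2(\ell_C/2)]/b_C$. For a
cusp $\vol(U_C/C)={\cal A}K_C/(2|a|^2)$. In both cases the fraction in
(\ref{ratio}) bounds $\vol(T_C/C)/\vol(U_C/C)$.

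Since $hU_C=U_{hCh^{-1}}$ for $h\in\Gamma$, and $C$ is its own
normalizer, the quotients $U_C/C$, one for each conjugacy class, embed
disjointly in $M$. Their volumes therefore add up to at most $\vol M$.
The volumes of the $T_C/C$ add up to at least $P_M\vol M$. \epf

\section{The Explicit Bound}\label{secexpl}

I now prove Theorem~\ref{explicit}. Let $\chi\le0.05$. Every short $C$
has $\ell_C<0.1$, so $b_C\le f(0.1)<0.771$. Take $K_C=\sqrt{1-b_C}$,
which gives Meyerhoff's tubes. If $g$ and $h$ are minimal elements of
distinct short subgroups $C$ and $C'$, then (\ref{jor}), applied in both
orders, gives
\[
|\gamma(g,h)|\ge\max(1-b_C,\,1-b_{C'})\ge K_CK_{C'} .
\]
By Lemma~\ref{cs}, $U_C$ and $U_{C'}$ are disjoint.

The function $f$ is convex and increasing, and $\sqrt{1-b}-b/2$ is
concave and decreasing in $b$. Their composition is concave. It equals
$1$ at $\ell=0$ and exceeds $0.09$ at $\ell=0.1$. Therefore
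\[
K_C-b_C/2\ge1-9.1\,\ell_C .
\]
Put $s=\ell_C/(2S)\in[0,1)$ and $\alpha=18.2\,S<1$. Since
$\sinh(\ell_C/2)\ge\ell_C/2$, the fraction in (\ref{ratio}) is at most
\[
4S^2\,\frac{1-s^2}{1-\alpha s}\le\frac{8S^2}{1+\sqrt{1-\alpha^2}}\,.
\]
The last step holds because the quadratic $s^2-k\alpha s+k-1$ has zero
discriminant for $k=2/(1+\sqrt{1-\alpha^2})$. As
$\alpha^2<332\,S^2<0.831$, the bound (\ref{expl}) follows. \epf

The volume ratio just estimated is less than one, so $T_C\subset U_C$.
For $\chi\le0.05$ the quotients $T_C/C$ thus embed disjointly in $M$,
and their total volume is exactly $P_M\vol M$. I shall use this in
Section~\ref{fill}.

\section{The Role of the Figure-Eight Knot}\label{gap}

As $\chi\to0$ the bound (\ref{expl}) is asymptotic to $4S^2$. To go
below $c_0S^2$ I show that the regions $U_C$ can be enlarged, except in
one family of manifolds. The argument adapts Adams' study of cusps of
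small waist~\cite{Adams1,Adams2} to pairs of elements which need be
neither parabolic nor conjugate. It uses trace polynomials in the manner
of Gehring and Martin~\cite{GM94}.

\begin{lemma}\label{cover}
If $1\le|\rho|\le5/4$ and $\re\rho\le0$, then at least one of the
numbers
\begin{equation}\label{three}
|1+\rho|,\qquad|1+\rho+\rho^2|,\qquad|\rho|\,|1+\rho^2|^2
\end{equation}
is less than $1$.
\end{lemma}

\pf Put $R=|\rho|$ and $y=-\re\rho/R\in[0,1]$. If $y\ge2/3$, then
$|1+\rho|^2=1+R(R-2y)<1$. If $y\le1/4$, then
\[
R\,|1+\rho^2|^2=R\,[(R^2-1)^2+4R^2y^2]\le\frac{905}{1024}\,.
\]
For $1/4\le y\le2/3$ write $|1+\rho+\rho^2|^2=1+RF$, where
\[
F=R^3-R-2(1+R^2)\,y+4Ry^2 .
\]
On the rectangle $[1,5/4]\times[1/4,2/3]$ the function $F$ is convex in
each variable separately. Its values at the corners are $-3/4$,
$-17/64$, $-8/9$ and $-283/576$, so it is negative throughout. \epf

\begin{proposition}\label{gapprop}
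For all sufficiently small $\chi$ the following holds. If $M$ is neither
$N$ nor a Dehn filling of $N$, then $|\gamma(g,h)|\ge25/16$ whenever $g$
and $h$ are minimal elements of distinct short subgroups.
\end{proposition}

\pf Suppose that $M_n=H^3/\Gamma_n$ are counterexamples for depths
$\chi_n\to0$. I pass to subsequences without further mention.

{\em The limiting pair.\/} Let $E_n$ be the set of minimal elements of
the short subgroups of $\Gamma_n$. It is closed under conjugation and
inversion, and $b\to0$ uniformly on $E_n$ by Lemma~\ref{zag}. Let $m_n$
be the infimum of $|\gamma|$ over noncommuting pairs in $E_n$. By
(\ref{jor}) and the hypothesis, $m_n\to m\in[1,25/16]$. Choose
noncommuting $A_n,B_n\in E_n$ with $|\gamma(A_n,B_n)|\to m$.

Move a fixed point of $A_n$ to $\infty$ and a fixed point of $B_n$ to
$0$. After a dilation and a choice of signs,
\[
A_n=\begin{pmatrix}\lambda_n&1\\0&\lambda_n^{-1}\end{pmatrix},\qquad
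B_n=\begin{pmatrix}\nu_n&0\\\rho_n&\nu_n^{-1}\end{pmatrix},
\]
with $\lambda_n,\nu_n\to1$. One has
\[
\gamma(A_n,B_n)=\rho_n\big[\rho_n+
(\lambda_n-\lambda_n^{-1})(\nu_n-\nu_n^{-1})\big].
\]
So $\rho_n\to\rho$ with $|\rho|^2=m$, and the two sequences converge to
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\\rho&1\end{pmatrix}.
\]
Replacing $B_n$ by its inverse if necessary, I may assume that
$\re\rho\le0$.

{\em The limiting group.\/} If $h_n\in\Gamma_n$ and $h_n\to1$, then
$h_n=1$ for large $n$. Indeed $b(h_n)$, $\gamma(h_n,A_n)$ and
$\gamma(h_n,B_n)$ tend to zero, so by (\ref{jor}) $h_n$ eventually
commutes with both $A_n$ and $B_n$. Only the identity does so. The same
applies along any subsequence, and hence some neighbourhood of $1$ meets
$\Gamma_n$ trivially for all large $n$.

The closed subgroups of $PSL(2,{\mathbb C})$ form a compact space in the
geometric topology~\cite{BP}, so I may assume that $\Gamma_n$ converges
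to a group $\Gamma_\infty$. This group contains $A$ and $B$, and it is
discrete by the previous paragraph. It is also torsion-free: if
$h_n\to h$ and $h^k=1$, then $h_n^k=1$ for large $n$, so $h_n=1$ and
$h=1$.

{\em The value of $\rho$.\/} Let $W$ be a word in $A$ and $B$, with
bottom row $(c,d)$, and let $W_n$ be the same word in $A_n$ and $B_n$.
Direct multiplication gives
\[
\gamma(A,WAW^{-1})=c^4,\qquad\gamma(A,WBW^{-1})=\rho^2d^4 .
\]
The elements $W_nA_nW_n^{-1}$ and $W_nB_nW_n^{-1}$ belong to $E_n$. For
each of them, the value of $\gamma$ against $A_n$ is zero or has modulus
at least $m_n$. In the limit,
\begin{equation}\label{alt}
c=0\ \mbox{or}\ |c|^2\ge|\rho|,\quad\mbox{and}\quad
d=0\ \mbox{or}\ |d|\ge1 .
\end{equation}
I apply this to three words:
\begin{align*}
BA&:\quad d=1+\rho,\\
BAB^{-1}A^{-1}&:\quad d=1+\rho+\rho^2,\\
BAB^{-1}A^{-1}B&:\quad c=\rho\,(1+\rho^2).
\end{align*}
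By (\ref{alt}), each number in (\ref{three}) is zero or at least $1$. By
Lemma~\ref{cover}, one of them is zero. If $\rho=-1$ then $\tr BA=1$,
and if $\rho=\pm i$ then $\tr(BAB^{-1}A^{-1})=1$. Either case gives an
element of order three in $\Gamma_\infty$, which is impossible. Hence
$\rho=e^{\pm2\pi i/3}$.

{\em Conclusion.\/} For these values $A$ and $B$ generate Riley's group,
whose quotient is $N$~\cite{Riley}. Thus $H^3/\Gamma_\infty$ is an
orientable cusped manifold covered by $N$. Cao and Meyerhoff~\cite{CM}
proved that every orientable cusped hyperbolic $3$-manifold has volume
at least $2V_T$, so the covering has degree one. Therefore $M_n$
converges geometrically to $N$.

By the J{\o}rgensen--Thurston theory (Chapter~5 of~\cite{Thurston},
Chapter~E of~\cite{BP}), when orientable hyperbolic $3$-manifolds
converge geometrically to a manifold of finite volume, all but finitely
many of them are that manifold or Dehn fillings of it. This contradicts
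the choice of the $M_n$. \epf

Now let $\chi$ be small, and let $M$ be neither $N$ nor a filling of
$N$. By Proposition~\ref{gapprop} and Lemma~\ref{cs}, the regions $U_C$
with $K_C=5/4$ are disjoint. Lemma~\ref{zag} gives $b_C\le1/26$ for
small $\chi$, and Lemma~\ref{compare} then gives
\begin{equation}\label{others}
P_M(\chi)\le\frac{4S^2}{5/4-1/52}=\frac{13}{4}\,S^2<c_0S^2 .
\end{equation}

\section{The Optimal Dehn Filling}\label{fill}

The cusp lattice of $N$ is generated by the meridian $1$ and the
longitude $2\sqrt3\,i$. For small $\chi$ no closed geodesic of $N$ is
short, so (\ref{volcusp}) gives $P_N=4\sqrt3\,S^2/(2V_T)=c_0S^2$.
Together with (\ref{others}), this proves part iii of
Theorem~\ref{sharp}.

For the fillings I need the following known
facts~\cite{Thurston,NZ,CCGLS}. When $p^2+q^2$ is large, $N(p,q)$ is
hyperbolic and the core of the added solid torus is a geodesic, whose
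length $\ell$ tends to zero as $p^2+q^2\to\infty$. All other primitive
closed geodesics are longer than a fixed positive constant. The complex
lengths $u$ and $v$ of the meridian and the longitude tend to zero and
satisfy
\begin{align}
&pu+qv=2\pi i,\label{dehn}\\
&\cosh(v/2)=1+\cosh u-\cosh2u .\label{apoly}
\end{align}
The second equation is the $A$-polynomial of the knot. With a suitable
orientation its solution is
\begin{equation}\label{tau}
v/u=2\sqrt3\,i\,\big[1+u^2/3+O(u^4)\big].
\end{equation}
The volume is given by a real-analytic function of $u$ near $u=0$, and
Neumann and Zagier~\cite{NZ} proved that
\begin{equation}\label{nz}
\vol N(p,q)=2V_T-\pi\ell/2+O(\ell^2).
\end{equation}
Finally, $N(-p,q)$ is the mirror image of $N(p,q)$. I may therefore take
$p\ge0$ and $q\ge1$.

Any finite set of closed hyperbolic manifolds has $P_M=0$ for small
$\chi$. So only large $p^2+q^2$ and $\ell<2\chi$ need be considered, and
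then the core is the only short geodesic. All implied constants below
are independent of $p$, $q$ and $\chi$.

\subsection{The probability for a given filling}

The complex lengths of the powers of the core form the lattice
${\mathbb Z}u+{\mathbb Z}v$. Another basis of this lattice consists of
$2\pi i$ and the complex length of the core. Comparing cell areas, and
noting that the meridian meets the filling slope $q$ times, one gets
\begin{equation}\label{lat}
2\pi\ell=|u|^2\im(v/u),\qquad|\re u|=q\ell .
\end{equation}
In particular $|u|^2=\pi\ell/\sqrt3+O(\ell^2)$.

In (\ref{volT}) I may restrict to $|\im w|\le\pi$, and then
$|\sinh(w/2)|\ge|w|/\pi$. By (\ref{tau}), every nonzero lattice vector
other than $\pm u$ has $|w|\ge2|u|$. The value of $P_M$ which such a
vector would give is at most
\[
\frac{\pi^3\ell\,S^2}{4|u|^2\vol M}
=\Big[\frac{\sqrt3\,\pi^2}{8V_T}+O(\ell)\Big]S^2<3S^2 .
\]
The vectors $\pm u$ give the value
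\begin{equation}\label{Pu}
P_u=c_0\,\big[S^2-\sinh^2(q\ell/2)\big]\,G,
\end{equation}
where
\[
G=\frac{\pi\ell}{c_0\,|\sinh(u/2)|^2\vol M}\,.
\]
Consequently $P_M=P_u$ as soon as either of them exceeds $3S^2$.

To expand $G$, use (\ref{tau}) and (\ref{lat}) to write
\begin{align*}
\pi\ell&=\sqrt3\,|u|^2\big[1+\tfrac13\re u^2+O(\ell^2)\big],\\
|\sinh(u/2)|^2&=\tfrac14|u|^2\big[1+\tfrac1{12}\re u^2+O(\ell^2)\big],\\
\re u^2&=2q^2\ell^2-\pi\ell/\sqrt3+O(\ell^2).
\end{align*}
With (\ref{nz}) this yields
\begin{align}
G&=1+\tfrac14\re u^2+\frac{\pi\ell}{4V_T}+O(\ell^2)\nonumber\\
&=1+\kappa\ell+O(q^2\ell^2).\label{G}
\end{align}
Since $\kappa>0$, the filling shrinks the total volume by relatively
more than it shrinks the favoured region, as long as $q\ell$ is
negligible in (\ref{Pu}). This is why a closed manifold can do better
than $N$.

\subsection{The maximum}

Suppose that $P_M\ge c_0S^2$. Then (\ref{Pu}) gives $q\ell<2\chi$ and
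\[
\frac{q^2\ell^2}{4S^2}\le1-\frac1G\le G-1\le\kappa q\ell+O(q^2\ell^2),
\]
so that $q\ell=O(S^2)$. For any filling with $q\ell=O(S^2)$, equations
(\ref{Pu}) and (\ref{G}) give
\begin{align}
\frac{P_M}{c_0S^2}&=1+\kappa\ell-\frac{q^2\ell^2}{4S^2}+O(S^4)
\label{quad}\\
&=1+\frac{\kappa^2S^2}{q^2}
-\frac{q^2}{4S^2}\Big(\ell-\frac{2\kappa S^2}{q^2}\Big)^2+O(S^4).
\nonumber
\end{align}

For $q=1$, equation (\ref{dehn}) reads $u=2\pi i/(p+v/u)$. By
(\ref{tau}) and (\ref{lat}),
\begin{equation}\label{ellp}
\ell=\frac{4\sqrt3\,\pi}{p^2}+O(p^{-4})
=2\kappa S^2\,\frac{p_*^2}{p^2}+O(p^{-4}).
\end{equation}
Taking for $p$ an integer nearest to $p_*$ gives
$\ell-2\kappa S^2=O(S^3)$, and this filling has the probability
displayed in (\ref{max}).

Consider any $M$ which does at least as well. By part iii it is a
filling of $N$. By (\ref{quad}) it has $q=1$ and
$\ell-2\kappa S^2=O(S^3)$, so $p-p_*=O(1)$ by (\ref{ellp}). There are
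only finitely many such manifolds. Hence the maximum exists, and
(\ref{quad}) shows that it is given by (\ref{max}). This proves part i.

It remains to locate $p$ within one unit. For $q=1$ and $t=1/p$, the
equation $u=t\,[2\pi i-v(u)]$ defines $u$ as an analytic function of $t$
near $0$. So $\ell$ and $G$ are real-analytic in $t$, with
$\ell=O(t^2)$. The remainder in (\ref{quad}) is exactly
\[
\big[G-1-\kappa\ell\big]
+S^{-2}\big[\ell^2/4-G\sinh^2(\ell/2)\big].
\]
By (\ref{G}), the two brackets are analytic functions of $t$ which
vanish to orders at least four and six. In the range $p-p_*=O(1)$ the
$t$-derivative of the remainder is therefore $O(S^3)$, while $t$ varies
by $O(S^2)$. So the remainder is constant there up to $O(S^5)$.
Inserting (\ref{ellp}) in (\ref{quad}), I obtain
\[
\frac{P_M}{c_0S^2}=D(S)-\frac{4\kappa^2S^2}{p_*^2}\,(p-p_*)^2+O(S^5),
\]
with $D(S)$ independent of $p$. The coefficient of $(p-p_*)^2$ is a
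nonzero constant times $S^4$. Comparison with an integer nearest to
$p_*$ shows that a maximizer has $(p-p_*)^2\le1/4+O(S)$. This proves
part ii and completes the proof of Theorem~\ref{sharp}. \epf

\section{Cosmological Consequences}\label{cosmo}

Take a Friedmann-Lema\^{\i}tre-Robertson-Walker model with present
matter density $\Omega_m$ and $\Omega_K=1-\Omega_0>0$, in which the
other densities are nonnegative. Then $H^2>H_0^2\,\Omega_m(1+z)^3$, so
the depth of any survey obeys
\begin{equation}\label{depth}
\chi=\sqrt{\Omega_K}\int_0^{z_{max}}\frac{H_0\,dz}{H(z)}
<2\sqrt{\Omega_K/\Omega_m}\,.
\end{equation}
Theorem~\ref{explicit} now gives, for every $M$,
\begin{equation}
P_M<23\,\frac{\Omega_K}{\Omega_m}\qquad\mbox{if}\qquad
\frac{\Omega_K}{\Omega_m}\le\frac1{1600}\,.
\end{equation}
For $\Omega_m=0.3$ and $\Omega_K=10^{-4}$, fewer than $0.8\%$ of the
observers can see repetitions, whatever the manifold. The rough
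proportionality found by Weeks in two examples thus becomes an upper
bound valid for all of them.

The combination of DESI and microwave background data gives
$\Omega_K=0.0023\pm0.0011$~\cite{DESI}, and the central value lies
outside this range. At such depths I have only a weaker, elementary
statement. Recall that $\mu$ is a Margulis number for $M$ if any two
elements of $\Gamma$ which move a common point by less than $\mu$
commute. In that case, for every $\chi$,
\begin{equation}\label{marg}
P_M(\chi)\le\frac{\sinh^2\chi}{\sinh^2(\mu/2)}\,.
\end{equation}
For $\chi\ge\mu/2$ there is nothing to prove. For smaller $\chi$,
equations (\ref{volT}) and (\ref{volcusp}) show that $\vol(T_C/C)/S^2$
is nondecreasing in $\chi$, and at $\chi=\mu/2$ the regions $T_C$ are
disjoint. Summing over conjugacy classes gives (\ref{marg}).

Shalen~\cite{Shalen} proved that each $\mu<\log3$ is a Margulis number
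for all $M$ whose volume exceeds a constant depending only on $\mu$.
With $\mu=1.08$, all sufficiently large manifolds therefore satisfy
$P_M\le3.12\,S^2$ at every depth. By (\ref{depth}) this is below $10\%$
for $\Omega_K=0.0023$ and $\Omega_m=0.3$.

\section{Closing Remarks}

The optimal universes of Theorem~\ref{sharp} are closed and small. They
contain a geodesic of length about $0.64\,\chi^2$, and their volume is
$2V_T-\pi\kappa S^2+O(S^3)$. They thus lie in the narrow window just
below the first cusped volume which the argument of~\cite{grtB} leaves
open.

Weeks' numerical results~\cite{Weeks} provide an independent check. At
$\chi=0.30$ and $\chi=0.43$ the expression $c_0S^2$ equals $32\%$ and
$67\%$, which are the values he reports for $N$. At the second depth he
finds $78\%$ for the smallest closed manifold, well above the $68\%$
given by the first two terms of (\ref{max}). This indicates that the
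restriction to small $\chi$ in Theorem~\ref{sharp} is needed. I have not
determined how far $\chi_0$ extends, nor obtained a comparable bound for
all manifolds at the depths which present data still allow.

Orientability affects only the constants in the upper bounds. The square
of a nontrivial deck transformation is nontrivial and preserves
orientation, so a nonorientable $M$ with orientable double cover
$\widetilde M$ has $P_M(\chi)\le P_{\widetilde M}(2\chi)$. The sign of
the curvature, on the other hand, is essential. The lens space $L(p,1)$
has $r_{inj}=\pi/p$ everywhere, so for large $p$ all of its observers
see repetitions.

Finally, these results concern pattern repetition only. They place no
limit on the statistical signatures which a topology may leave when no
image is repeated~\cite{Compact}. In a very nearly flat hyperbolic
universe, such signatures are what remains available to almost every
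observer.

\end{document}
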